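\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}

\title{Random Superposition and the Degrees of Freedom\\
of the $2\times2\times2$ Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gou, Jafar, Jeon and
Chung that the $2\times2\times2$ interference channel almost surely has $2$
degrees of freedom. One scheme covers constant and time-varying channels, and
its analysis needs no Diophantine approximation. The key is to superpose many
symbols from a fixed alphabet with random weights, so that a union bound
controls the minimum distance. The proof also gives an explicit guarantee: a
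constant channel has $2$ degrees of freedom whenever the cross ratio of each hop
is transcendental.
\end{abstract}

\section{Introduction}

In the $2\times2\times2$ interference channel (IC), two sources reach their
destinations through two relays, and every node has one antenna. Gou, Jafar,
Jeon and Chung \cite{GJJC} proved that this network has $2$ degrees of freedom
(DoF) almost surely, as many as if there were no interference. The algebra of
their scheme is brief. The difficulty is to show that the signals it produces
can be told apart in noise. We first recall how this has been done.

\subsection*{Vector Space Approach}
For time-varying channels, \cite{GJJC} beamforms over blocks of channel uses, in
the manner of Cadambe and Jafar \cite{CJ}, and separates the streams by
inverting Vandermonde matrices. This requires the channel to change. On generic
constant channels, Issa, Fong and Avestimehr \cite{IFA} showed that linear
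schemes stop at $\frac43$ DoF for real coefficients and at $\frac53$ for complex
ones.

\subsection*{Rational Dimensions Approach}
For constant channels, \cite{GJJC} therefore gives a second proof, using the real
interference alignment of Motahari et al.\ \cite{MGMK}. The signals are integer
polynomials in the channel coefficients, and the range of the integers grows
with the power. One must then know, with an almost sharp exponent, how close to
zero such polynomials can come. The bound is taken from \cite{MGMK} and rests on
the Khintchine--Groshev theorem for manifolds \cite{BKM,Ber}, a deep result.
Complex coefficients require a further theorem from \cite{MA}.

Shomorony and Avestimehr \cite{SA} extended the result to $K\times K\times K$
networks. They also gave the relay operation a transparent form: decode a
polynomial in the first-hop coefficients, then substitute new values for its
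variables. Their proof again has two cases, and its constant case again relies
on \cite{MGMK}. So does the related compute-and-forward scheme of Niesen and
Whiting \cite{NW}.

\subsection*{Information Dimension Approach}
For single-hop networks, Wu, Shamai and Verd\'u \cite{WSV} superpose symbols from
a finite alphabet with geometrically decreasing weights. Stotz and B\"olcskei
\cite{SB} showed that the spacing of the alphabet is then irrelevant, and
obtained explicit algebraic conditions for $K/2$ DoF. They avoid Diophantine
approximation by invoking another deep result, Hochman's theorem on self-similar
measures \cite{Hoch}.

\subsection*{Main Question - Can the Signals Be Separated by Elementary Means?}
A union bound gives a good minimum distance for integer combinations of
\emph{independent} random numbers. Alignment, however, forces us to combine the
powers $1,a,a^2,\ldots$ of a single number chosen by nature. Is a fine estimate
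for these combinations really needed?

\subsection*{Main Result - A Union Bound Is Enough}
It is enough that distinct combinations have distinct values. We prove the
following, in the model of Section~\ref{sec:model}.

\begin{theorem}\label{thm:main}
The $2\times2\times2$ IC has $2$ DoF almost surely, whether its coefficients are
constant or time-varying. In the constant case it has $2$ DoF for every
realization in which the cross ratios
\begin{equation}\label{eq:cross}
a=\frac{F_{11}F_{22}}{F_{12}F_{21}},\qquad
b=\frac{G_{11}G_{22}}{G_{12}G_{21}}
\end{equation}
of the two hops are transcendental.
\end{theorem}

The first sentence is Theorem~1 of \cite{GJJC}. The second is a by-product of
our proof. The argument of \cite{GJJC} does not guarantee $2$ DoF for any
specified realization.

To see the idea, take the badly spaced alphabet $\{0,\,1,\,1+10^{-100}\}$, whose
difference set has $7$ elements. Sending one symbol with unit minimum distance
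costs a power of about $10^{200}$. Now send a weighted sum of $N$ symbols in a
single channel use. Lemma~\ref{lem:weights} below shows that, with suitable
weights, a power of $4N^2\cdot10^{200}\cdot7^N$ suffices. The bad spacing is paid
for once, and not once per symbol. As $N$ grows it disappears from the DoF, and
only the number of differences matters. We therefore hold the polynomial
alphabet fixed as the power increases, and let $N$ grow instead.

The alignment and neutralization identities below are those of \cite{GJJC},
written in the substitution form of \cite{SA}. Superposing a fixed alphabet is
the idea of \cite{WSV,SB}. The union bound in Lemma~\ref{lem:weights} is itself
classical: it is the argument behind the easy half of the Khintchine--Groshev
theorem for independent variables, and a finite relative of Marstrand's
projection theorem \cite{Mar}. Our contribution is to apply it to weights chosen
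by the code designer, which makes both deep results unnecessary and merges the
two cases into one. We have not found this argument in earlier work.

\section{Channel Model}\label{sec:model}

We use the model of \cite{GJJC}. For $k=1,2$, source $S_k$ has a message for
destination $D_k$. In each time slot, relay $R_k$ and destination $D_k$ observe
\begin{align*}
Y_{R_k}&=F_{k1}X_1+F_{k2}X_2+Z_{R_k},\\
Y_k&=G_{k1}X_{R_1}+G_{k2}X_{R_2}+Z_{D_k}.
\end{align*}
All quantities are complex, and the noises are i.i.d.\ $\mathcal{CN}(0,1)$. Each
transmitter has average power at most $P$. The relays are causal and
full-duplex. Sources know $F$, destinations know $G$, and relays know both.

The coefficients are i.i.d.\ from a continuous distribution, with magnitudes in
an interval $[h_{\min},h_{\max}]\subset(0,\infty)$. They are drawn either once
(\emph{constant} case) or afresh in every slot (\emph{time-varying} case). With
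$C_\Sigma(P)$ the sum capacity, the number of DoF is
$\lim_{P\to\infty}C_\Sigma(P)/\log P$. Logarithms are to base $2$.

The signal at $D_k$ has power at most $4h_{\max}^2P$, so the cut-set bound gives
$C_\Sigma(P)\le2\log(1+4h_{\max}^2P)$. Only achievability remains. The cross
ratios in \eqref{eq:cross} are transcendental almost surely: given the other
coefficients, only countably many values of $F_{11}$ make $a$ algebraic, and
likewise for $G_{11}$ and $b$. We ignore this null event from now on.

\section{Neutralization with Random Superposition}\label{sec:proof}

\subsection{Choice of weights - a union bound}

\begin{lemma}\label{lem:weights}
Let $\mathcal S\subset\mathbb C$ be a finite set with minimum distance $\eta>0$,
and let $L\ge|\mathcal S-\mathcal S|$. For every $N\ge1$ there are
$u_1,\ldots,u_N$ in the closed unit disc such that
\[
\Big|\sum_{j=1}^N u_jw_j\Big|>\eta L^{-N/2}
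\qquad\text{for all nonzero }\mathbf w\in(\mathcal S-\mathcal S)^N .
\]
\end{lemma}

\begin{proof}
Draw the $u_j$ independently and uniformly from the unit disc. A nonzero
$\mathbf w$ has a coordinate with $|w_j|\ge\eta$. Given the other weights, the
inequality fails only if $u_j$ lies in a certain disc of radius $L^{-N/2}$. This
has probability at most $L^{-N}$, and there are fewer than $L^N$ nonzero vectors
$\mathbf w$.
\end{proof}

\subsection{One use of the network - polynomial symbols}

Fix an integer $M\ge3$, and define two sets of integer polynomials in a variable
$\tau$:
\begin{align*}
\cA&=\{\text{degree}<M,\ \text{coefficients in }\{0,\ldots,M-1\}\},\\
\cB&=\{\text{degree}\le M,\ \text{coefficients in }\{0,\ldots,2M-1\}\}.
\end{align*}
If $p,q\in\cA$, then $p$, $p+q$ and $p+\tau q$ lie in $\cB$. Moreover,
\[
|\cA|=M^M,\qquad |\cB-\cB|\le L:=(4M)^{M+1}.
\]

Let $z$ be transcendental. Distinct members of $\cB$ have distinct values at
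$z$, so the set of these values has a minimum distance $\eta(z)>0$. We need no
estimate of $\eta(z)$; what matters is that it does not depend on $N$. Let
$u_1(z),\ldots,u_N(z)$ be the weights that Lemma~\ref{lem:weights} provides for
this set.\footnote{To be definite, take the first admissible weight vector in a
fixed dense sequence in the unit polydisc. One exists because the inequalities
are strict and finite in number. The weights are then measurable in $z$, and
every node that knows $z$ obtains the same ones.} A vector
$\br=(r_1,\ldots,r_N)$ of polynomials is modulated to the single number
\[
\varphi_z(\br)=NL^{N/2}\sum_{j=1}^N u_j(z)\,r_j(z).
\]
By its definition and by the lemma, respectively, this map satisfies
\begin{gather}
\varphi_z(\bp+\bq)=\varphi_z(\bp)+\varphi_z(\bq),\qquad
\varphi_z(\tau\bq)=z\,\varphi_z(\bq),\label{eq:linear}\\
|\varphi_z(\br)-\varphi_z(\br')|>N\eta(z)
\qquad\text{for distinct }\br,\br'\in\cB^N.\label{eq:distance}
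\end{gather}

We now describe how $S_1$ conveys a symbol $\bp\in\cA^N$ while $S_2$ conveys a
symbol $\bq\in\cA^N$. The sources transmit in slot $t$ and the relays in slot
$t+1$. In the time-varying case, $F,a$ refer to slot $t$ and $G,b$ to slot $t+1$.

\subsubsection*{Sources:}
The inputs are $X_1=F_{12}\,\varphi_a(\bp)$ and $X_2=F_{11}\,\varphi_a(\bq)$.

\subsubsection*{Relays:}
By \eqref{eq:cross} and \eqref{eq:linear}, the relays observe
\begin{align}
Y_{R_1}&=F_{11}F_{12}\,\varphi_a(\bp+\bq)+Z_{R_1},\label{eq:r1}\\
Y_{R_2}&=F_{12}F_{21}\,\varphi_a(\bp+\tau\bq)+Z_{R_2}.\label{eq:r2}
\end{align}
By nearest-point decoding over $\cB^N$, relay $R_1$ forms an estimate $\br_1$ of
$\bp+\bq$, and $R_2$ forms an estimate $\br_2$ of $\bp+\tau\bq$. They modulate
these with $b$ in place of $a$:
\[
X_{R_1}=G_{22}\,\varphi_b(\br_1),\qquad X_{R_2}=-G_{21}\,\varphi_b(\br_2).
\]

\subsubsection*{Destinations:}
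If both estimates are correct, then \eqref{eq:cross} and \eqref{eq:linear} give
\begin{align}
Y_1&=G_{12}G_{21}\big[b\,\varphi_b(\bp+\bq)-\varphi_b(\bp+\tau\bq)\big]+Z_{D_1}
=G_{12}G_{21}(b-1)\,\varphi_b(\bp)+Z_{D_1},\label{eq:d1}\\
Y_2&=G_{21}G_{22}\big[\varphi_b(\bp+\bq)-\varphi_b(\bp+\tau\bq)\big]+Z_{D_2}
=G_{21}G_{22}(1-b)\,\varphi_b(\bq)+Z_{D_2}.\label{eq:d2}
\end{align}
The interference has cancelled. Each destination estimates its own symbol by
nearest-point decoding over $\cA^N$.

\subsection{Many uses of the network - proof of Theorem \ref{thm:main}}

\subsubsection*{Power:}
Since $|a|,|b|\le(h_{\max}/h_{\min})^2$, the values of the polynomials in $\cB$
at $a$ and $b$ are bounded. Hence every input satisfies $|X|^2\le cN^4L^N$, even
after a relay error, where $c$ depends only on $M$, $h_{\min}$ and $h_{\max}$.
Let $N$ be the largest integer with $cN^4L^N\le P$. As $P\to\infty$ with $M$
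fixed, we have $N\to\infty$ and
\begin{equation}\label{eq:power}
\log P=N\log L+O(\log N).
\end{equation}

\subsubsection*{Errors:}
By \eqref{eq:distance}, the four constellations in \eqref{eq:r1}--\eqref{eq:d2}
have minimum distance greater than $N\delta$, where
\[
\delta=h_{\min}^2\min\{\eta(a),\,|b-1|\,\eta(b)\}>0
\]
does not depend on $N$. Call a use of the network \emph{bad} if one of its four
noise samples exceeds $N\delta/2$ in magnitude. In any other use, both symbols
arrive correctly. The probability of a bad use is at most
\[
4\,\mathbb E\big[e^{-N^2\delta^2/4}\big].
\]
In the constant case $\delta$ is a fixed number, and in the time-varying case the
expectation is over the channel. In both cases the bound tends to $0$ as
$N\to\infty$, by bounded convergence. So for all large $P$ it is below $1/M$.

\subsubsection*{Rate:}
Use the network $n$ times, which takes $n+1$ slots. Whether a use is bad depends
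only on its own noise samples and channel coefficients, so these events are
i.i.d. With probability tending to $1$ as $n\to\infty$, at most $n/M$ uses are
bad. It therefore suffices for each source to use a code of length $n$ over
$\cA^N$ with minimum Hamming distance greater than $2n/M$.

A Hamming ball of radius $2n/M$ contains at most $2^n|\cA^N|^{2n/M}$ words.
Choosing codewords greedily, as in \cite{Gil}, thus gives such a code with rate
at least $(1-2/M)\log|\cA^N|-1$. Together with \eqref{eq:power}, this yields
\[
\liminf_{P\to\infty}\frac{C_\Sigma(P)}{\log P}
\ \ge\ 2\Big(1-\frac2M\Big)\frac{\log|\cA|}{\log L}
\ =\ 2\Big(1-\frac2M\Big)\frac{M\log M}{(M+1)\log(4M)} .
\]
The right side tends to $2$ as $M\to\infty$, which meets the cut-set bound. In
the constant case we used nothing about the realization except that its
coefficients are nonzero and $a,b$ are transcendental. This proves both
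statements of Theorem~\ref{thm:main}.\qed

\section{Extensions}

The proof above is complete. We note two variations on it.

For real channels, the DoF are normalized by $\frac12\log P$. Draw the weights
from $[-1,1]$. Lemma~\ref{lem:weights} then holds with $L^{-N}$ in place of
$L^{-N/2}$, so we scale $\varphi_z$ by $NL^N$, and \eqref{eq:power} becomes
$\frac12\log P=N\log L+O(\log N)$. With the real Gaussian tail bound, the rest is
unchanged.

The same lemma also handles the scheme of \cite{SA} for $K\times K\times K$
networks, $K\ge2$, under the assumptions of Section~\ref{sec:model}. Use $K^2$
variables $\tau_{ij}$, impose the degree limits of $\cA$ and $\cB$ on each
variable, and allow coefficients up to $KM-1$ in $\cB$. Then
$|\cA|=M^{M^{K^2}}$, we may take $L=(2KM)^{(M+1)^{K^2}}$, and again
$\log|\cA|/\log L\to1$. The modulation map is now defined by evaluating at a
matrix with algebraically independent entries. Almost surely $F$ and $G$ are such
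matrices. So is the adjugate $H$ of $G$, because the identities
$(\det G)^{K-1}=\det H$ and $G=(\det G)H^{-1}$ make the entries of $G$ algebraic
over the field generated by those of $H$. The entries of $H$ are also bounded.

Source $j$ sends $\varphi_F(\bp_j)$. Relay $i$ observes $\varphi_F(\br_i)$ in
noise, where $\br_i=\sum_j\tau_{ij}\bp_j\in\cB^N$. It decodes $\br_i$ and sends
$\varphi_H(\br_i)$. Apart from noise, destination $k$ then observes
\[
\sum_{i,j}G_{ki}H_{ij}\,\varphi_H(\bp_j)=(\det G)\,\varphi_H(\bp_k).
\]
The power, error and rate calculations apply as before, with $2K$ noise samples
per use and $\delta=\min\{\eta(F),|\det G|\,\eta(H)\}$. They give $K$ DoF.

\section{Conclusion}

The $2$ DoF of the $2\times2\times2$ IC follow from two polynomial identities and
a union bound. Once the number of superposed symbols grows with the power while
the alphabet stays fixed, the only arithmetic fact required is that a
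transcendental number is not a root of a nonzero integer polynomial. The scheme
works one slot at a time, so time variation needs no separate treatment. Unlike
the time-varying scheme of \cite{GJJC}, it is not linear, and we make no claim
about its performance at moderate power.

\end{document}
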